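# Instability of phase-space gap solitons in layered Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cubic Schrödinger equation with inhomogeneous coefficients is considered at frequencies in a spectral gap. Marangell, Susanto and Jones argued that a gap soliton, built by inserting half-period layers into a localized solution, is unstable if the index $P-Q$ of that solution is neither $0$ nor $1$. This leaves out the original solitons of Kominis, which are built from the stable sech pulse and have $P-Q=1$. It is shown here that these are unstable as well. For any arrangement of linear half-wave layers, all members of the family outside a discrete set have a positive eigenvalue. The others are nonlinearly unstable unless one of two explicit numbers vanishes. In almost every periodic medium, every member is unstable. The results follow from a general theorem on solitons that are not isolated at their frequency. Its proof uses the linearization only on the nonnegative real axis, so the energy may have infinitely many negative directions.

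## 1. Introduction

When the coefficients of a wave equation vary periodically, its linear spectrum breaks into bands. Nonlinearity can then support localized waves with frequencies between the bands. Such gap solitons occur in photonic structures and in condensates held in optical lattices [1]. Their profiles have infinitely many zeros, and the second variation of the energy has infinitely many negative directions.

This places gap solitons outside the usual approaches to stability. The variational theory [2], the criteria of Jones [3] and Grillakis [4], and the index theory of [5] require a finite Morse index. The Maslov index count of [6] is set on a compact interval. Instability without an unstable eigenvalue has been proved in degenerate cases [7, 8, 9], but those proofs need coercivity off a finite-dimensional subspace. Gap solitons have instead been studied by asymptotics near band edges [10] and by numerical Evans functions [11].

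Kominis [12] constructed exact gap solitons by a phase-space method, in which a sech pulse is cut and linear layers holding a whole number of half waves are inserted. Surface solitons arise in the same way [13]. The pulse may be centred anywhere, so the solitons form a continuous family at a single frequency. Their propagation in simulations was reported to be robust.

Marangell, Susanto and Jones [14] applied this construction to a solution $f_0$ of an equation with a finite inhomogeneity. Their main theorem says that the insertions preserve the index $P-Q$ of [3]. An instability of $f_0$ detected by $P-Q\neq0,1$ is then inherited by the gap soliton. For the sech pulse $P-Q=1$, so the theorem is silent about the solitons of [12, 13].

Here we show that those solitons are unstable, apart from an explicit degenerate case, although the pulse from which they are built is stable. The instability comes from the existence of the continuous family itself. The main new tool is a nonlinear instability lemma that needs neither a finite Morse index nor any information on the non-real spectrum. Along the way we extend the criterion of [14] to arbitrary bounded coefficients and strengthen its conclusion to nonlinear instability. We also show that the invariance of $P-Q$ holds for linear layers but can fail for defocusing ones.

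Section 2 introduces the model. Section 3 states the results and proves the general theorem. Section 4 evaluates the criterion on the solitons of Kominis, and Section 5 concludes.

## 2. Mathematical model

We consider

$$i\Psi_t+\Psi_{xx}+g(x)|\Psi|^2\Psi=\mathcal V(x)\Psi,\qquad x\in\mathbb R,$$

with real $\mathcal V,g\in L^\infty$. In [14], $(\mathcal V,g)=(V,1)$ in the outer region and $(\mathcal V,g)=(0,-\eta)$ in the inner one. Setting $\Psi=e^{-i\omega t}\psi$ gives

$$i\psi_t=H\psi-g|\psi|^2\psi,\qquad H=-\partial_x^2+\mathcal V-\omega. \tag{1}$$

This equation is locally well posed in $H^1$ [15]. We assume that $0$ is not in the essential spectrum of $H$. A *soliton* is a real nonzero $u\in H^2$ with $Hu=gu^3$. We write $(f,h)=\operatorname{Re}\int f\bar h\,dx$ and call $N=\|u\|^2$ the power.

Let $\mathcal S$ be the closed set of all time-independent $H^1$ solutions of (1). We call $u$ **unstable** if there is an $\varepsilon_0>0$ such that solutions starting arbitrarily close to $u$ in $H^1$ reach distance $\varepsilon_0$ from $\mathcal S$. This implies orbital instability in the usual sense. It also excludes a mere drift along a family of solitons, so the sech pulse in a homogeneous medium is not unstable in this sense.

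Linearizing (1) with $\psi=u+r+is$ gives

$$M=\begin{pmatrix}0&L_-\\-L_+&0\end{pmatrix},\qquad L_-=H-gu^2,\qquad L_+=L_--W,\qquad W=2gu^2 .$$

The operators $D_\pm$ of [14] are $-L_\pm$. Since $u$ vanishes at infinity, $W$ is relatively compact and $L_\pm$ are Fredholm. Constancy of the Wronskian shows that $\ker L_-=\mathbb Ru$ and $\dim\ker L_+\le1$.

In a finite gap the Morse indices $P$ of $L_+$ and $Q$ of $L_-$ are infinite. We define their difference as a spectral flow,

$$P-Q:=\operatorname{sf}\{L_--tW:\ 0\le t\le1\}.$$

Here $\operatorname{sf}$ is the net number of eigenvalues passing from $[0,\infty)$ to $(-\infty,0)$. It is additive, invariant under homotopies with fixed ends, and zero on paths of invertible operators [16]. When $P$ and $Q$ are finite, it is their ordinary difference.

The phase-space construction is as follows. Fix $0<\omega<V$ and put $\kappa=\sqrt{V-\omega}$ and $k=\sqrt\omega$. Take a *base medium* with coordinate $y$, whose coefficients equal $(V,1)$ outside a compact interval. At distinct points $y_j$ insert *linear layers*, with coefficients $(0,0)$ and lengths $\ell_j\in(\pi/k)\mathbb N$. We assume

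$$\sup_y\sum_{y\le y_j\le y+1}\ell_j<\infty. \tag{2}$$

Crossing a layer multiplies the Cauchy data of any solution of $v''=-\omega v$ by $\pm1$. Hence every soliton $f_0$ of the base medium extends to a soliton $f$ of the layered medium.

If the base medium is homogeneous, we can take $f_0=\sqrt2\,\kappa\operatorname{sech}\kappa(y-\xi)$ for any $\xi\in\mathbb R$. We call the resulting $u_\xi$ the **Kominis solitons**. They depend analytically on $\xi$ in $H^2$.

Finally, suppose that $\ker L_+=\mathbb Rv$ and $(u,v)=0$. Then

$$m=(v,L_-^{-1}v),\qquad n=(u,L_+^{-1}u)$$

do not depend on the choice of preimages. They play the roles of an effective mass and of the Vakhitov–Kolokolov slope. Their analogues for Dirac equations appear in [17].

## 3. Instability Results

Eigenvalues are counted with geometric multiplicity.

**Theorem 1.** *Let $u$ be a soliton of (1).*

*(i) The number of positive eigenvalues of $M$ is at least $\max\{P-Q-1,\ Q-P-\dim\ker L_+\}$.*

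*(ii) If $M$ has a positive eigenvalue, then $u$ is unstable.*

*(iii) Let $u=u_0$ lie on an analytic curve $u_\xi\in H^2$ of solitons of the same frequency, with $v=\partial_\xi u_\xi|_{\xi=0}\ne0$ and nonconstant power $N(\xi)$. Suppose that $P-Q\neq0$. If $N'(0)\ne0$, then $M$ has at least $|P-Q|$ positive eigenvalues. If $N'(0)=0$ and $mn\neq0$, then $u$ is unstable.*

Part (i) carries the Jones–Grillakis count over to finite gaps. Part (ii) is the familiar passage from linear to nonlinear instability (compare [18]). Part (iii) reaches the borderline value $P-Q=1$, and it leads to our main result.

**Theorem 2.** *Let $u_\xi$ be the Kominis solitons of a medium with at least one layer, and let $N(\xi)=\|u_\xi\|^2$.*

*(a) The zeros of $N'$ are isolated. If $N'(\xi)\neq0$, then $M$ has a positive eigenvalue and $u_\xi$ is unstable.*

*(b) If $N'(\xi)=0$, then $u_\xi$ is unstable, except possibly when $m\ge0\ge n$ and $mn=0$.*

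*(c) Let the medium be periodic, with $y_j=jd$ and $\ell_j=K\pi/k$. Then $N'$ has at most four zeros per period. For each $K$ and almost every $(V,\omega,d)$, every $u_\xi$ is unstable.*

*(d) Let $V=2\omega$, and let the layers be identical and equally spaced with $\kappa d\le1$. The array may be finite, semi-infinite or periodic. Then every $u_\xi$ is unstable.*

**Example 1.** A model with one degree of freedom illustrates the mechanism; it is not used in the proofs. Move the soliton from $0$ to $\xi$ at fixed power. The mismatch $\Delta=N(\xi)-N(0)$ must be absorbed by a change of frequency, at an energy cost $\Delta^2/(8n)$. This suggests the energy

$$\tfrac12m\dot\xi^2+\frac{\Delta(\xi)^2}{8n}.$$

For the sech pulse $m>0>n$, so the soliton sits on top of a hill. If $\Delta\sim\xi^p$, a motion of zero energy leaves the top exponentially for $p=1$ and algebraically for $p\geq2$. The difficulty is to realize the algebraic motion in (1), where conservation of energy does not control the other modes.

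We begin with the effect of the layers.

**Lemma 1.** *In a layered medium, $0$ is not in the essential spectrum of $H$. The numbers $P-Q$ and $\dim\ker L_+$ are the same for $f$ as for $f_0$.*

*Proof.* For a homogeneous base, the extensions of $e^{\pm\kappa y}$ solve $Hv=0$. By (2), the Green's function built from them decays exponentially in $|x-x'|$, so $H$ is invertible. A general base changes $H$ by a compactly supported potential.

Choose $W_1>0$ and $W_2>0$ on the base line, bounded and vanishing at infinity, with $W=W_1-W_2$. Extend them by zero to the layers. Deform the path defining $P-Q$ into the segments

$$L_-\ \longrightarrow\ L_-+W_2\ \longrightarrow\ L_+ .$$

Every operator on these segments equals $-\partial_x^2-\omega$ in the layers. By (2), extension across the layers identifies its kernel with that of the corresponding base operator. Eigenvalues cross zero strictly upwards on the first segment and strictly downwards on the second. The flow is therefore determined by the kernel dimensions, which agree in the two media. ∎

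For real $\lambda$, the eigenvalue problem for $M$ is the kernel equation for the self-adjoint operator

$$\mathcal A(\lambda)=\begin{pmatrix}L_+&\lambda\\ \lambda&-L_-\end{pmatrix}.$$

Let $\nu$ be the number of its eigenvalues that leave $0$ in the negative direction as $\lambda$ increases from $0$. Clearly $0\le\nu\le1+\dim\ker L_+$. The next lemma is an operator form of Jones's argument [3], with $\nu$ playing the part of the corner term in [6].

**Lemma 2.** *The number of positive eigenvalues of $M$ is finite and at least $|P-Q-1+\nu|$. Suppose in addition that $\ker L_+=\mathbb Rv$.*

- *If $(u,v)\ne0$, then $\nu=1$.*
- *If $(u,v)=0$, then $\nu\ge1$ when $m<0$ or $n>0$, and $\nu=1$ when $mn>0$.*

*Proof.* Let $\mathcal A(\lambda,t)$ be $\mathcal A(\lambda)$ with $L_+$ replaced by $L_--tW$. We have $\mathcal A(\lambda,0)^2=L_-^2+\lambda^2$. Hence $\mathcal A(\lambda,t)$ is Fredholm for all real $\lambda$, and invertible for $\lambda\ge\Lambda:=\|W\|_\infty+1$ and $0\le t\le1$. By the analytic Fredholm theorem, $M$ has finitely many positive eigenvalues.

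The flow around the boundary of $[0,\Lambda]\times[0,1]$ is zero. The four sides contribute as follows.

- On $t=0$, as $\lambda$ decreases to $0$, the eigenvalues $\pm\lambda$ arrive at $0$. The flow is $-1$.
- On $\lambda=0$ the flow is $P-Q$.
- On $t=1$ the flow is $\nu$, plus a term bounded in modulus by $\sum_{\lambda>0}\dim\ker\mathcal A(\lambda)$.
- On $\lambda=\Lambda$ the flow is zero.

This gives the lower bound.

The kernel of $\mathcal A(0)$ has the basis $(v,0)$, $(0,u)$. By first- and second-order perturbation theory [19], the small eigenvalues of $\mathcal A(\lambda)$ have the same signs as those of

$$\lambda(u,v)\begin{pmatrix}0&1\\1&0\end{pmatrix}+O(\lambda^2)\quad\text{if }(u,v)\neq0,\qquad 
\lambda^2\begin{pmatrix}m&0\\0&-n\end{pmatrix}+O(\lambda^3)\quad\text{if }(u,v)=0 .$$

The statements about $\nu$ follow. ∎

Next we remove the phase symmetry. Let $Y=\{w\in L^2(\mathbb R;\mathbb C):\int uw=0\}$ and $X=Y\cap H^2$, regarded as real spaces. Let $\Pi$ be the orthogonal projection onto $Y$. For small $w\in X$ put

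$$\Phi(w)=\alpha(w)u+w,\qquad \alpha(w)=\big(1-\|w\|^2/N\big)^{1/2},\qquad \mathcal E(w)=E(\Phi(w))-E(u),$$

where $E(\psi)=\frac12(H\psi,\psi)-\frac14\int g|\psi|^4$. Then

$$\nabla\mathcal E(w)=\Pi E'(\Phi)-\delta(w)w,\qquad \delta(w)=\frac{(E'(\Phi),u)}{N\alpha}. \tag{3}$$

This map is analytic from a neighbourhood of $0$ in $X$ to $Y$. With $\tilde L_\pm=\Pi L_\pm$, the reduced equation is

$$\dot w=-i\nabla\mathcal E(w)=\tilde Mw+G(w),\qquad \tilde M(r+is)=\tilde L_-s-i\tilde L_+r, \tag{4}$$

where $G(w)=O(\|w\|_X^2)$. The operator $\tilde L_-:X\to Y$ is invertible. Call a nonzero solution of (4) *ancient* if it is defined for all $t<0$ and tends to $0$ in $X$ as $t\to-\infty$.

**Lemma 3.** *(a) If (4) has an ancient solution, then $u$ is unstable.*

*(b) $M$ and $\tilde M$ have the same positive eigenvalues. For $\zeta\geq0$, the operator $\zeta-\tilde M:X\to Y$ is Fredholm of index zero. On any closed subset of $[0,\infty)$ free of eigenvalues of $\tilde M$, there is a uniform bound*

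$$\|w\|_X+\zeta\|w\|_Y\le C\|(\zeta-\tilde M)w\|_Y. \tag{5}$$

*Proof.* (a) Put $\psi=e^{-i\theta}\Phi(w)$ with $\dot\theta=\delta(w)$. Equation (1) becomes $i\dot\Phi+\delta\Phi=E'(\Phi)$. Its projection onto $Y$ is (4). The real part of its $u$-component is the definition of $\delta$. The imaginary part follows from $\|\Phi\|^2=N$ and $\operatorname{Im}\int E'(\Phi)\bar\Phi=0$. So $\psi$ solves (1).

Since $\|\Pi\psi\|=\|w\|$ is not constant, uniqueness shows that $\psi(t_0)\notin\mathcal S$ for any fixed $t_0<0$. The initial data $\Phi(w(t_1))$ tend to $u$ as $t_1\to-\infty$. Each evolves into a phase multiple of $\psi(t_0)$, and all such multiples have the same positive distance from $\mathcal S$.

(b) Suppose $\lambda r=L_-s$ and $\lambda s=-L_+r$ with $\lambda>0$. Then $r\perp u$, and $r+i\Pi s$ is an eigenvector of $\tilde M$. Conversely, the $u$-component of $s$ is recovered from the second equation.

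Next, $\tilde M=-i\tilde L_-+i\Pi W\operatorname{Re}$. The second term is compact from $X$ to $Y$ and bounded on $Y$. Also, $\zeta+i\tilde L_-$ is invertible and

$$\|(\zeta+i\tilde L_-)w\|^2=\zeta^2\|w\|^2+\|\tilde L_-w\|^2 .$$

This gives the Fredholm property, and (5) for large $\zeta$. For bounded $\zeta$, (5) follows by compactness. ∎

We come to the main lemma. Proving instability by means of asymptotic solutions is classical in mechanics [20], and so is Borel–Laplace summation at a saddle-node [21]. The point here is that summation along the positive axis requires only the bound (5).

**Lemma 4.** *Suppose that $M$ has no positive eigenvalue, that the real kernel of $\tilde L_+$ is $\mathbb Rv$, and that $m=(v,\tilde L_-^{-1}v)\ne0$. Suppose there are an integer $q\ge3$ and an analytic curve $w_\sigma=\sigma v+O(\sigma^2)$ in $X$ such that, as $\sigma\downarrow0$,*

$$\mathcal E(w_\sigma)=a\sigma^q+O(\sigma^{q+1}),\qquad \|\nabla\mathcal E(w_\sigma)\|=O(\sigma^{(q+1)/2}),\qquad am<0 .$$

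*Then (4) has an ancient solution.*

*Proof.* Put $e_1=v$ and $e_2=i\tilde L_-^{-1}v$, so that $\tilde Me_1=0$ and $\tilde Me_2=e_1$. Let

$$Y_1=\{r+is\in Y:\ (r,\tilde L_-^{-1}v)=(s,v)=0\},\qquad X_1=X\cap Y_1 .$$

Since $m\neq0$, we have $Y=\operatorname{span}\{e_1,e_2\}\oplus Y_1$. The operator $\tilde M$ maps $X_1$ to $Y_1$, and its kernel is $\mathbb Re_1$. So $\zeta-\tilde M:X_1\to Y_1$ is injective and of index zero for every $\zeta\ge0$. As in Lemma 3, it is invertible, and (5) holds on $X_1$ uniformly for $\zeta\ge0$.

*Step 1: the zero energy level.* Write

$$w=w_{\varepsilon^2}+\varepsilon^q(\gamma e_2+\chi),\qquad \gamma\in\mathbb R,\quad\chi\in X_1 .$$

Taylor expansion about $w_{\varepsilon^2}$ gives

$$\begin{aligned}
\mathcal E(w)&=\varepsilon^{2q}\big[a+\tfrac12m\gamma^2+\tfrac12\mathcal E''(0)[\chi,\chi]+O(\varepsilon)\big],\\
-i\nabla\mathcal E(w)&=\varepsilon^q\big[\gamma e_1+\tilde M\chi+O(\varepsilon)\big],\\
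(\nabla\mathcal E(w),e_2)&=\varepsilon^q\big[m\gamma+O(\varepsilon)\big].
\end{aligned} \tag{6}$$

Each $O(\varepsilon)$ is $\varepsilon$ times an analytic function of $(\varepsilon,\gamma,\chi)$. By the implicit function theorem, the first bracket vanishes on an analytic graph $\gamma=\gamma(\varepsilon,\chi)$ with $\gamma(0,0)=\sqrt{-2a/m}>0$. We restrict $w$ to this graph.

We have $\partial_\sigma w_\sigma=e_1+O(\varepsilon^2)$ at $\sigma=\varepsilon^2$, and $q\ge3$. The $e_1$- and $Y_1$-components of (4) therefore take the form

$$\dot\varepsilon=\varepsilon^{q-1}h(\varepsilon,\chi),\qquad \dot\chi=\tilde M\chi+\varepsilon F(\varepsilon,\chi). \tag{7}$$

Here $h$ and $F$ are analytic near $(0,0)\in\mathbb R\times X_1$, with values in $\mathbb R$ and $Y_1$, and $h(0,0)=\gamma(0,0)/2>0$.

A small smooth solution of (7) with $\varepsilon>0$ also satisfies the remaining component of (4). Indeed, it satisfies $\dot w+i\nabla\mathcal E(w)=c(t)e_2$ for some $c(t)$. Then $0=\frac{d}{dt}\mathcal E(w)=c\,(\nabla\mathcal E(w),e_2)$, and the last line of (6) gives $c=0$.

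*Step 2: a change of time.* Let $\beta=1/(q-2)$, take $\tau_0$ large, and put

$$\varepsilon(\tau)=(\tau_0-\tau)^{-\beta},\qquad \tau\le0 .$$

Then $\varepsilon_\tau=\beta\varepsilon^{q-1}$. Define $t$ by $dt/d\tau=\beta/h$, with $t=0$ at $\tau=0$. The first equation of (7) then holds. With $h_0=h(0,0)/\beta$, the second becomes

$$h_0\chi_\tau-\tilde M\chi=\varepsilon F(\varepsilon,\chi)-\big(\beta^{-1}h(\varepsilon,\chi)-h_0\big)\chi_\tau . \tag{8}$$

*Step 3: solution of (8).* For a Banach space $B$, let $\mathcal W(B)$ consist of the functions

$$f(\tau)=\int_0^\infty e^{\zeta\tau}\hat f(\zeta)\,d\zeta,\qquad \|f\|_{\mathcal W(B)}=\int_0^\infty\|\hat f(\zeta)\|_B\,d\zeta<\infty .$$

These functions are bounded by their norm, are smooth for $\tau<0$, and tend to $0$ as $\tau\to-\infty$. Products correspond to convolutions of the densities. Summing its Taylor series shows that an analytic map vanishing at $0$ acts analytically near $0$ on these spaces.

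The function $\varepsilon$ has density $e^{-\tau_0\zeta}\zeta^{\beta-1}/\Gamma(\beta)$, so $\|\varepsilon\|_{\mathcal W(\mathbb R)}=\tau_0^{-\beta}$. Let

$$Z=\{\chi\in\mathcal W(X_1):\ \chi_\tau\in\mathcal W(Y_1)\}.$$

On densities, the left side of (8) is multiplication by $h_0\zeta-\tilde M$. By (5), it is an isomorphism from $Z$ onto $\mathcal W(Y_1)$. The right side is an analytic function of $(\varepsilon,\chi)\in\mathcal W(\mathbb R)\times Z$. It vanishes at the origin, together with its $\chi$-derivative. The implicit function theorem gives a small solution $\chi\in Z$ once $\tau_0$ is large.

Along this solution $h$ stays close to $h(0,0)$, so $t\to-\infty$ as $\tau\to-\infty$. The resulting $w$ tends to $0$ in $X$. It is nonzero because its $e_1$-component is $\varepsilon^2(1+o(1))$. ∎

**Proof of Theorem 1.** Part (i) follows from Lemma 2 and the bounds on $\nu$.

For (ii) we use Lyapunov's first method. Let $\lambda$ be the largest positive eigenvalue of $\tilde M$, with eigenvector $e$. We seek

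$$w=\varepsilon e^{\lambda t}e+\sum_{j\ge2}e^{j\lambda t}w_j,\qquad \sum_j\|w_j\|_X<\infty .$$

Equation (4) requires $(j\lambda-\tilde M)w_j$ to equal the $j$th coefficient of $G(w)$. These operators satisfy (5) uniformly for $j\ge2$. The map $G$ acts analytically on summable sequences and is of second order. The implicit function theorem gives a solution with $\sum\|w_j\|_X=O(\varepsilon^2)$. This solution is ancient, and Lemma 3(a) applies.

For (iii), note that $\ker L_+=\mathbb Rv$ and $N'(0)=2(u,v)$. If $N'(0)\neq0$, or if $N'(0)=0$ and $mn>0$, then $\nu=1$. Lemma 2 then gives $|P-Q|$ positive eigenvalues.

It remains to treat $N'(0)=0$ and $mn<0$. By (ii) we may assume that $M$ has no positive eigenvalue. Choose $z$ with $L_+z=u$. A real element of $\ker\tilde L_+$ is a combination of $z$ and $v$ that is orthogonal to $u$. Since $(u,z)=n\ne0$, this kernel is $\mathbb Rv$.

Write $N(\sigma)-N(0)=N_p\sigma^p+O(\sigma^{p+1})$, with $N_p\ne0$ and $p\ge2$. The equation $\|u_\sigma+bz\|^2=N(0)$ has an analytic solution

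$$b(\sigma)=-\frac{N_p}{2n}\sigma^p+O(\sigma^{p+1}).$$

Put $w_\sigma=\Pi(u_\sigma+bz)$. Then $w_\sigma=\sigma v+O(\sigma^2)$ and $\Phi(w_\sigma)=u_\sigma+bz$. Because $E'(u_\sigma)=0$, the value $E(u_\sigma)$ is constant. Therefore

$$\mathcal E(w_\sigma)=\frac{N_p^2}{8n}\sigma^{2p}+O(\sigma^{2p+1}),\qquad E'(\Phi(w_\sigma))=bu+O(\sigma^{p+1}).$$

By (3), $\nabla\mathcal E(w_\sigma)=O(\sigma^{p+1})$. Lemma 4 applies with $q=2p$ and $a=N_p^2/(8n)$, and Lemma 3(a) completes the proof. ∎

**Remark 1.** If $g\not\equiv0$ has one sign, the hypothesis $P-Q\ne0$ in (iii) is automatic. For $g\ge0$ the path defining $P-Q$ decreases and starts at an operator with a kernel, so $P-Q\ge1$. For $g\le0$ it increases and ends at one, so $P-Q\le-1$.

**Remark 2.** Lemma 1 and Theorem 1(i), (ii) contain the theorem of [14] for linear layers, with $L_+$ required to be invertible when $P-Q=-1$. They add an eigenvalue count and nonlinear instability, and they need no limit over finite truncations. In particular they apply to the gap and surface solitons computed in [14], which have a defocusing core and $P-Q=2$.

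**Remark 3.** Lemma 1 does not extend to defocusing layers. The proof of [14, Lemma 1] uses $B^2=\mathrm{Id}$ for the variational map $B$ across a half-period layer. This fails for $\eta>0$, and the invariance of $P-Q$ can fail with it.

Take $V=1$, $\omega=\frac12$ and $\eta=\frac14$. Every inner orbit that meets the outer homoclinic loop is then closed. For small $x_0>0$, the implicit function theorem gives a positive even soliton $f_0$ with core $(-x_0,x_0)$, close to $\operatorname{sech}(x/\sqrt2)$. The quadratic form of $L_+$ is negative on the even function $f_0$. On the odd function $f_0'$ it equals $-2f_0f_0'(1-\frac54f_0^2)$ at $x_0$, which is also negative. So $Q=0$ and $P\ge2$.

Now insert two half-period layers on each side, at fixed points where $\operatorname{sech}^2(x/\sqrt2)\ne\frac45$. The resulting soliton $f_1$ has $Q=4$. Consider Prüfer angles of the variational equation across one layer. The inner tangent direction turns by exactly $\pi$. The direction of $(f_1,f_1')$ turns by less than $\pi$, by Sturm comparison with $L_-$. Since $\det B=1$, the map $-B$ is a nontrivial shear, and every direction other than the inner tangent turns by less than $\pi$.

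When $x_0=0$, the variational solution decaying at $-\infty$ enters the first layer along the outer tangent, which differs from the inner one. After the last layer, its angle is therefore strictly less than $4\pi$ plus the angle of $f_0'$ at the corresponding point. The latter angle stays in $(\pi,2\pi)$ from there on. The strict inequality persists for small $x_0>0$, so the solution has at most five zeros. Thus $P-Q\le1$ for $f_1$, while $P-Q\geq2$ for $f_0$.

Theorem 1 still applies to defocusing layers, provided that $P-Q$ is computed for the layered soliton itself.

## 4. Explicit solutions and Discussion

We now prove Theorem 2. Rescale so that $\kappa=1$ and the base soliton is $\operatorname{sech}(y-\xi)$. This replaces $d$ by $\kappa d$ and preserves the signs of $m$ and $n$. In the new units $k^2=1/\mu$, where $\mu=(V-\omega)/\omega$. Put

$$S=\operatorname{sech}y,\qquad T=\tanh y,\qquad c_j=\ell_j/2,\qquad \{f,h\}=fh+\mu f'h'.$$

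A subscript $j$ on a function denotes its value at $y_j-\xi$. Integrating over the layers gives

$$N(\xi)=2+\sum_jc_j\rho_j,\qquad \rho=\{S,S\}=(1+\mu)S^2-\mu S^4 .$$

**Proof of Theorem 2(a), (b).** The function $N$ is meromorphic in $\xi$ and has poles at $y_j+i\pi/2$. So it is not constant, and the zeros of $N'$ are isolated. The sech pulse has $P=1$ and $Q=0$, so Lemma 1 gives $P-Q=1$ for every $u_\xi$. Part (a) follows from Theorem 1.

Let $N'(\xi)=0$. If $m<0$ or $n>0$, Lemma 2 gives a positive eigenvalue. If $m>0>n$, Theorem 1(iii) applies. This proves (b). ∎

The numbers $m$ and $n$ can be written down explicitly. Let $R=\rho'/2=-S^2T(1+\mu-2\mu S^2)$. At a critical point of $N$ we have $\sum c_jR_j=0$, and we define

$$\Omega_j=\sum_{y_i<y_j}c_iR_i+\tfrac12c_jR_j=-\sum_{y_i>y_j}c_iR_i-\tfrac12c_jR_j .$$

**Lemma 5.** *At a critical point of $N$,*

$$m=\tfrac12+\sum_jc_j\big(a^-_j-2b^-_j\Omega_j\big),\qquad n=-\tfrac12+\sum_jc_j\big(a^+_j-2b^+_j\Omega_j\big), \tag{9}$$

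*where*

$$\begin{aligned}
a^-&=-yR-\mu SS''+\tfrac\mu4(S'^2-3\mu S''^2),& 2b^-&=yR-(1-\mu)T^2-2\mu S^4,\\
a^+&=-yR-S^2-2\mu S'^2+\tfrac\mu4(S^2-3\mu S'^2),& 2b^+&=3yR+3S^2-1+\mu(1+6S^2)T^2 .
\end{aligned}$$

*Proof.* We solve $L_\pm\psi=f$ and compute $(f,\psi)$. On the base line we use a particular solution $z_0$ and homogeneous solutions $\phi_1,\phi_2$ with $\phi_1\phi_2'-\phi_1'\phi_2=1$:

| | $f$ | $z_0$ | $\phi_1$ | $\phi_2$ | $\int fz_0$ |
|---|---|---|---|---|---|
| $m$ | $S'$ | $-\frac12yS$ | $S$ | $\frac12(\sinh y+yS)$ | $\frac12$ |
| $n$ | $S$ | $-\frac12(S+yS')$ | $S'$ | $\frac12(3S+3yS'-\cosh y)$ | $-\frac12$ |

In both cases $\{f,\phi_1\}=R$.

In the layer $0<x<2c_j$, up to an overall sign, $\psi$ is the sum of

$$-\frac{f_j\,x\sin kx}{2k}+\frac{f_j'\,x\cos kx}{2k^2}$$

and a homogeneous solution. After removing the sign gained in the layer, $(\psi,\psi')$ therefore jumps by $c_j(\mu f_j',-f_j)$. Direct integration gives

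$$\int_{\rm layer}f\psi\,dx=c_j\Big[\{f,\bar\psi\}+\tfrac\mu4(f^2-3\mu f'^2)\Big]_j,$$

where a bar denotes the mean of the data on the two sides.

Between layers write $\psi=z_0+A_1\phi_1+A_2\phi_2$, with $A_1,A_2$ piecewise constant. The jump conditions say that $A_1$ jumps by $c_j\{f,\phi_2\}_j$ and $A_2$ by $-c_jR_j$. We take $A_2(-\infty)=0$. Then $A_2=O(e^{-2|y|})$ and $A_1=O(1+|y|)$, so $\psi$ decays, and $\bar A_{2,j}=-\Omega_j$.

Green's identity on the base line gives

$$\int f(\psi-z_0)\,dy=\sum_j c_j\{f,z_0\}_j .$$

Summation by parts gives

$$\sum_j\bar A_{1,j}c_jR_j=-\sum_j c_j\{f,\phi_2\}_j\Omega_j .$$

Adding all contributions yields (9), with $a^\pm=2\{f,z_0\}+\frac\mu4(f^2-3\mu f'^2)$ and $b^\pm=\{f,\phi_2\}$. Substituting from the table gives the stated expressions. ∎

**Proof of Theorem 2(c).** Here $c_j=c=K\pi\sqrt\mu/2$. Define

$$\Theta(\xi)=\sum_j\operatorname{sech}^2(\xi-jd)+\sum_{j\ne0}\sinh^{-2}(jd).$$

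Comparing Laurent expansions gives $\Theta(\xi)=\frac13-\wp(\xi+i\pi/2)$, where $\wp$ has periods $d$ and $i\pi$. From $\rho=(1+\frac\mu3)S^2+\frac\mu6(S^2)''$ and $\wp'''=12\wp\wp'$ we obtain

$$N'=c\,\Theta'\,(1+\mu-2\mu\Theta).$$

The function $\Theta$ is even and $d$-periodic. It is strictly monotone on $[0,d/2]$, because $\wp'$ vanishes only at half-periods. So the critical points modulo $d$ are $0$, $d/2$, and at most one pair $\pm\xi$ with $2\Theta(\xi)=1+1/\mu$.

It suffices to show that, for almost every $(\mu,d)$, we have $mn\ne0$ at all of these points.

At $\xi=0$ and $\xi=d/2$, with $d$ fixed, $m$ and $n$ are polynomials in $\sqrt\mu$ with constant terms $\pm\frac12$. They vanish for only finitely many $\mu$, and Fubini's theorem applies.

Up to reflection, the other critical points are parametrized by

$$\mathcal D=\{(\xi,d):\ 0<\xi<d/2,\ 2\Theta>1\},\qquad \mu=\frac1{2\Theta-1}.$$

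Since $\Theta(0)>1$, each slice of $\mathcal D$ at fixed $d$ is a nonempty interval with left endpoint $0$. Hence the open set $\mathcal D$ is connected. The series (9) converge exponentially, locally uniformly for complex parameters, if we use the first formula for $\Omega_j$ when $j\le0$ and the second when $j>0$. So $mn$ is real analytic on $\mathcal D$.

Fix $\xi>0$ with $\operatorname{sech}^2\xi>\frac12$ and let $d\to\infty$. Only the layer $j=0$ contributes in the limit. There $R=\Omega=0$ and $S^2=(1+\mu)/(2\mu)$, so

$$m\to\frac12+\frac{c(1+\mu)^2}{16\mu},\qquad n\to-\frac12-\frac{3c(1+\mu)^2}{16}.$$

Thus $mn\not\equiv0$ on $\mathcal D$, and its zero set is null. The image of that set under the smooth map $(\xi,d)\mapsto(\mu,d)$ is null too. ∎

**Proof of Theorem 2(d).** Now $\mu=1$, $d\le1$ and $c_j=c$. We show that $m\ge\frac12$ and $n\le-\frac12$ at every critical point; parts (a) and (b) then finish the proof.

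Here $R=-2S^2T^3$ has the sign of $-y$. So a critical point $\xi$ lies in the convex hull of the $y_j$. Also $\Omega_j\ge0$, and $\Omega_j$ does not increase as $y_j$ moves away from $\xi$ on either side. The functions $a^\pm,b^\pm$ are even, and for $y\ge0$,

$$\begin{aligned}
a^-&=S^2\big(2yT^3+\tfrac14+\tfrac54T^2-3T^4\big),& b^-&=-yS^2T^3-S^4,\\
a^+&=S^2\big(2yT^3-\tfrac34-\tfrac{11}4T^2\big),& b^+&=S^2(1+3T^2-3yT^3).
\end{aligned}$$

Since $y\ge T$, we have $a^->0>b^-$. Hence $m\ge\frac12$.

Since $a^+\le-\frac23b^+$, we also have

$$n\le-\tfrac12-c\sum_jb^+_j\big(\tfrac23+2\Omega_j\big).$$

On each side of $\xi$, the values $|y_j-\xi|$ form a progression with step $d$ that starts in $[0,d]$. By Abel summation, it suffices to show that all partial sums of $b^+$ along such a progression are nonnegative.

We have $b^+\ge S^2T^2(4-3y)$. So $b^+\ge0$ on $[0,\frac43]$, and $-b^+\le4(3y-4)e^{-2y}$ beyond. On $[\frac43,\infty)$ this last function is unimodal, with maximum $6e^{-11/3}<0.16$ and integral $3e^{-8/3}<0.21$. With $J=\lfloor1/d\rfloor\ge1$, the negative terms therefore total at most

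$$0.16+0.21/d<0.37+0.21J\le0.58J$$

in modulus.

A partial sum that reaches beyond $\frac43$ includes at least $J$ points of $[0,1]$. On that interval $yT<0.762$ and $T^2<0.581$, so $b^+\ge(1-T^2)(1+0.7T^2)>0.58$. The partial sum is therefore nonnegative. ∎

The lattice used for the computations in [14] has $V=1$, $\omega=\frac12$ and nonlinear layers of width $1$, so $\kappa d=1/\sqrt2$. That paper places a defocusing core in the lattice, which produces $P-Q=2$. Theorem 2(d) shows that instability does not need the core. Without it, every Kominis gap soliton and every Kominis surface soliton of this lattice is still unstable.

This need not conflict with the robust propagation reported in [12, 13]. Our theorems say that a small perturbation grows to a fixed size. They do not say that the beam disperses, and in the algebraic case the growth is slow.

## 5. Conclusion

We have studied solitons of an inhomogeneous cubic Schrödinger equation at frequencies in an arbitrary spectral gap. A soliton with $P-Q\neq0$ that lies on a curve of solitons of the same frequency and varying power is unstable, provided $mn\ne0$ when the power is stationary. This takes the instability theorem of [14] into the borderline case $P-Q=1$. It shows that, in almost every periodic medium, all the solitons of Kominis are unstable.

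One case remains undecided: critical points of the power at which $m\geq0\geq n$ and $mn=0$. There the Jordan structure at the origin is longer, and the conservation of power and energy no longer reduces the slow motion to a single equation. Solitons on nonzero backgrounds are also outside the present analysis.
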